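# Optimal bounds for random hyperplane tessellations of arbitrary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove both logarithmic factors from the Dirksen–Mendelson tessellation theorem, which makes it optimal, and we obtain constant distortion for heavy-tailed normals as well. For Gaussian normals we determine, up to absolute constants, how many hyperplanes are needed to approximate all distances in an arbitrary set within a given additive error, and how many are needed to cut an arbitrary convex set into small cells. In particular, $C\delta^{-3}w(T)^2$ Gaussian hyperplanes give a $\delta$-uniform tessellation of every subset $T$ of the sphere, for $\delta\le\operatorname{diam}T$. The exponent 3 is optimal; the best previous general bound had exponent 4.

## 1. Introduction

### 1.1 Setting

Let $T\subset\mathbb R^n$ be compact. We write $|\cdot|$ for the Euclidean norm and $g$ for a standard Gaussian vector, and set
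$$w(K)=\mathbb E\sup_{z\in K}\langle g,z\rangle\ \le\ \ell_*(K)=\mathbb E\sup_{z\in K}|\langle g,z\rangle|.$$
Let $(X_i,\tau_i)_{i\le m}$ be independent copies of $(X,\tau)$. Put $\sigma_i(x)=\operatorname{sign}(\langle X_i,x\rangle+\tau_i)$, with $\operatorname{sign}0=1$, and
$$d_m(x,y)=\tfrac1m\#\{i:\sigma_i(x)\ne\sigma_i(y)\},\qquad p(x,y)=\mathbb E\,d_m(x,y),$$
$$\Delta_m=\sup_{x,y\in T}|d_m(x,y)-p(x,y)|.$$
Both $d_m$ and $p$ are pseudometrics. The *cells* are the level sets of $\sigma=(\sigma_i)_{i\le m}$ in $T$. We treat two models.

**(D) Dithered model.** Here $T\subset RB_2^n$, and for all $z$,
$$\mathbb E\langle X,z\rangle^2=|z|^2,\qquad |z|\le L\,\mathbb E|\langle X,z\rangle|.$$
The shift $\tau$ is independent of $X$ and uniform on $[-\lambda,\lambda]$, where $\lambda\ge3LR$. The model is *subgaussian* if also $\|\langle X,z\rangle\|_{L^q}\le L\sqrt q\,|z|$ for all $q\ge2$. (After enlarging $L$, this condition implies the $L^1$ condition.) The model is *Gaussian* if $X=g$ and $L=\sqrt{\pi/2}$.

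**(S) Spherical model.** Here $T\subset S^{n-1}$, $X=g$ and $\tau=0$. We set $\lambda=1$ and $L=\sqrt{\pi/2}$.

In both models $\operatorname{diam}T\le2\lambda$, and
$$\frac{|x-y|}{4L\lambda}\le p(x,y)\le\frac{|x-y|}{2\lambda}\qquad(x,y\in T).\tag{1}$$
In (S) this holds because $p(x,y)=\pi^{-1}\arccos\langle x,y\rangle$. In (D), separation means that $-\tau$ lies between $\langle X,x\rangle$ and $\langle X,y\rangle$, which gives the upper bound. One of these two numbers leaves $[-\lambda,\lambda]$ with probability at most $2R^2/\lambda^2$. Cauchy–Schwarz therefore gives $2\lambda p(x,y)\ge|x-y|(1/L-\sqrt2R/\lambda)$, and the lower bound follows.

We say that **Mult($\rho$)** holds if
$$\tfrac12p(x,y)\le d_m(x,y)\le\tfrac32p(x,y)\quad\text{for all }x,y\in T\text{ with }|x-y|\ge\rho .$$
In that case $d_m(x,y)\asymp_L|x-y|/\lambda$ for these pairs, and all cells have diameter at most $\rho$.

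The constants $c,C$ are absolute, and $c_L,C_L$ depend only on $L$. They may change from line to line.

### 1.2 Previous results

**Multiplicative estimates.** Dirksen and Mendelson [DM, Theorem 1.1] considered the subgaussian model with $\lambda\asymp_LR$. They proved that
$$m\ge C_L\,R\log(eR/\rho)\,\ell_*(T)^2/\rho^3$$
hyperplanes give $c_Lp\le d_m\le C_L\sqrt{\log(eR/\rho)}\,p$ at distances at least $\rho$. For heavy tails, [DM, Theorem 1.3] requires a net at scale $\rho^2/R$ and gives distortion $R/\rho$. The later recovery guarantees in [JMPS, CY] also carry logarithmic factors.

**Additive estimates.** In (S), Plan and Vershynin [PV] showed that $m\gtrsim\delta^{-6}\ell_*(T)^2$ gives $\Delta_m\le\delta$. Oymak and Recht [OR] proved a bound in terms of covering numbers and local widths, which for general sets yields $\delta^{-4}\ell_*(T)^2$, ignoring logarithms.

Dirksen, Mendelson and Stollenwerk [DMS] proved the analogue in the Gaussian model (D). Their condition is
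$$m\gtrsim\frac{\lambda^2}{\rho^2}\log\mathcal N(T,\theta)+\frac{\lambda}{\rho^3}\ell_*\big((T-T)\cap\theta B_2^n\big)^2,\qquad\theta\lesssim\frac{\rho}{\sqrt{\log(e\lambda/\rho)}},$$
where $\mathcal N$ is the covering number. Up to logarithms, they showed that the first term is needed for certain finite sets and the second for symmetric convex bodies. Dirksen and Strachan [DS] constructed a subset of the sphere that needs $\delta^{-3}\ell_*(T)^2$ hyperplanes.

Bilyk and Lacey [BiL] introduced the *hemisphere width* $\mathcal H(T)$, the mean width of a Gaussian process with increment variance $p(x,y)$. They showed that some $\delta$-embedding into the Hamming cube with $C\delta^{-2}\mathcal H(T)^2$ bits exists, but did not obtain this for the map $\sigma$.

**Large cells.** For $T=\sqrt sB_1^n\cap B_2^n$ in high dimension and subgaussian normals, Chen, Mazumdar and Yuan [CMY] showed that cells of diameter at most $\rho$ require $m\sqrt{\log m}\gtrsim\lambda s/\rho^3$.

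### 1.3 New results

**Theorem 1.** *Consider the subgaussian model (D) or model (S). Let $0<\rho\le\operatorname{diam}T$ and*
$$m\ge C_L\,\lambda\,w(T)^2/\rho^3 .$$
*Then Mult($\rho$) holds with probability at least $1-3e^{-c_Lm\rho/\lambda}$, and $\Delta_m\le\rho/\lambda$ with probability at least $1-e^{-m\rho^2/\lambda^2}$.*

Applied to $\operatorname{conv}T$, the first assertion is [DM, Theorem 1.1] with both logarithms removed. The second lowers the exponent in the Plan–Vershynin problem from 4 to 3. The bound on $m$ is optimal, by Section 7 in (D) and by [DS] for the additive assertion in (S).

Theorem 1 follows from results that are sharp for each individual set. Call a set *$\rho$-separated* if its distinct points are at distance greater than $\rho$. Let $N_\rho$ be the largest size of a $\rho$-separated subset of $T$. Let $(\mathcal B_x)$ be Lévy's Brownian motion, the centred Gaussian process with $\mathcal B_0=0$ and $\mathbb E(\mathcal B_x-\mathcal B_y)^2=|x-y|$. Put $T(v,r)=(T-v)\cap rB_2^n$ and
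$$w_\rho=\sup_{v\in T}w(T(v,\rho)),\qquad\Gamma_\rho=\sup_{V\subset T,\ V\ \rho\text{-separated}}\mathbb E\max_{v\in V}\mathcal B_v,$$
$$A(\rho)=\frac{\Gamma_\rho^2}{\rho}+\frac{w_\rho^2}{\rho^2},\qquad H(\rho)=\log N_\rho+\frac{w_\rho^2}{\rho^2}.$$

**Theorem 2 (additive error, arbitrary sets).** *Let $0<\rho\le\operatorname{diam}T$.*

*(a) In the subgaussian model (D) and in (S), if $m\ge C_L\frac\lambda\rho A(\rho)$, then $\mathbb E\Delta_m\le\rho/(4\lambda)$.*

*(b) Consider the Gaussian model (D) or model (S). In (S), assume that some $x_0\in T$ satisfies $\langle x,x_0\rangle\ge0$ for all $x\in T$. If $\rho\le c\operatorname{diam}T$ and $\mathbb P(\Delta_m\le\rho/\lambda)\ge3/4$, then $m\ge c\frac\lambda\rho A(\rho)$.*

The hemisphere condition is a normalization. For countable $T$, replacing points by their antipodes almost surely leaves $\Delta_m$ unchanged, and $T=\{x,-x\}$ shows that some normalization is needed.

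In (S), the Sudakov–Fernique inequality gives $\Gamma_\rho\le C\mathcal H(T)$ and $w_\rho\le C\sqrt\rho\,\mathcal H(T)$. So part (a) also shows that $\sigma$ itself achieves the Bilyk–Lacey bound.

**Theorem 3 (multiplicative error and cells).** *Let $0<\rho\le\operatorname{diam}T$.*

*(a) In the subgaussian model (D) and in (S), if $m\ge C_L\frac\lambda\rho H(\rho)$, then Mult($\rho$) holds with probability at least $1-3e^{-c_Lm\rho/\lambda}$.*

*(b) In the Gaussian model (D), let $T$ be convex and $\rho\le\frac18\operatorname{diam}T$. If all cells have diameter at most $\rho$ with probability at least $3/4$, then $m\ge c\frac\lambda\rho H(\rho)$.*

For heavy tails, let $\varepsilon_i$ be independent random signs and put
$$E_j(r)=\sup_{v\in T}\ \mathbb E\sup_{z\in T(v,r)}\frac1{\sqrt j}\sum_{i\le j}\varepsilon_i\langle X_i,z\rangle .$$

**Theorem 4 (heavy tails).** *Consider (D), with no further tail assumption, or (S). Let $0<r\le\rho\le\lambda$, and let $V\subset T$ be a finite $r$-net of $T$. Put $k=m\rho/\lambda$ and $W=\max_{k\le j\le m}E_j(r)$. Assume that*
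$$k\ge\max\{1,\ \log\#V,\ W^2/\rho^2\}.\tag{2}$$
*Then, with probability at least $1-3e^{-k}$, for all $x,y\in T$,*
$$|d_m(x,y)-p(x,y)|\le C\Big(\sqrt{p(x,y)\rho/\lambda}+\rho/\lambda\Big).$$
*In particular, Mult($CL\rho$) holds.*

Since $\sqrt jE_j(r)$ is nondecreasing in $j$, we have $W^2\le(\lambda/\rho)E_m(r)^2$. Hence, up to constants, the hypotheses of [DM, Theorem 1.3] imply (2). Theorem 4 improves that result in three ways:

- The distortion drops from $R/\rho$ to a constant.
- The net may have scale $\rho$ instead of $\rho^2/R$.
- The exponent in the failure probability is $m\rho/\lambda$ instead of $m(\rho/\lambda)^2$.

Our lower bounds are proved only for Gaussian normals.

## 2. Preliminaries

We use symmetrization, contraction, Bernstein's inequality, the bounded differences inequality, Sudakov's minoration, the Sudakov–Fernique comparison and Gaussian concentration in their textbook forms [BLM, LT, Ve]. We also use the following results.

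**(F1) Talagrand's comparison theorem** [Ve, §8.6]. If $Y$ is centred and $\|\langle Y,z\rangle\|_{L^q}\le L\sqrt q|z|$ for all $z$ and $q\ge2$, then $\mathbb E\sup_{z\in K}\langle Y,z\rangle\le CLw(K)$. Hence $E_j(r)\le CLw_r$ in the subgaussian model and in (S).

**(F2) Suprema of bounded processes** [BLM, Theorem 6.12 and Chapter 11]. Let $\omega_1,\dots,\omega_m$ be i.i.d., and let $f$ range over a class of $\{0,1\}$-valued functions.

- The self-bounding variable $Z=\sup_f\sum_if(\omega_i)$ satisfies $\log\mathbb Ee^Z\le(e-1)\mathbb EZ$.
- The variable $Z'=\sup_f|\sum_i(f(\omega_i)-\mathbb Ef)|$ satisfies $\operatorname{Var}Z'\le C(\mathbb EZ'+m\sup_f\mathbb Ef)$.

**(F3) The Bednorz–Latała theorem** [BeL]. Let $K\subset\mathbb R^m$ be bounded and $b(K)=\mathbb E\sup_{a\in K}\sum_i\varepsilon_ia_i$. Then $K\subset K'+K''$ for sets satisfying $\sup_{a\in K'}\|a\|_1\le Cb(K)$ and $w(K'')\le Cb(K)$.

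**(F4) Gordon's min–max inequality** [Go]. Let $G\in\mathbb R^{m\times n}$, $g\in\mathbb R^n$, $h\in\mathbb R^m$ and $\gamma\in\mathbb R$ have independent standard Gaussian entries. Let $\Omega\subset S^{m-1}$ and $K\subset\mathbb R^n$ be compact, and let $b\in\mathbb R^m$. Then
$$\mathbb P\Big(\min_{\alpha\in\Omega}\max_{y\in K}\{\langle\alpha,Gy-b\rangle+\gamma|y|\}\le0\Big)\le\mathbb P\Big(\min_{\alpha\in\Omega}\max_{y\in K}\{\langle g,y\rangle+\langle\alpha,|y|h-b\rangle\}\le0\Big).$$

**Lemma 5.** *For $\rho>0$ and $\kappa\ge1$,*
$$H(\rho)\le CA(\rho),\qquad A(\rho)\le Cw(T)^2/\rho^2,$$
$$H(\rho)\le C\kappa^2H(\kappa\rho),\qquad A(\rho)\le C\kappa^3A(\kappa\rho).$$

*Proof.* Sudakov's minoration for $\mathcal B$ gives $\rho\log N_\rho\le C\Gamma_\rho^2$, which proves the first inequality.

Let $V_0\subset T$ be $\rho$-separated, and let $V_{j+1}$ be a maximal $2^{j+1}\rho$-separated subset of $V_j$. Link each point of $V_j$ to a nearest point of $V_{j+1}$. There are at most $N_{2^j\rho}$ such links, and the corresponding increments of $\mathcal B$ have variance at most $2^{j+1}\rho$. Hence
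$$\Gamma_\rho\le C\sum_{j\ge0}\sqrt{2^j\rho\log N_{2^j\rho}}.\tag{3}$$
Sudakov's minoration gives $\log N_t\le Cw(T)^2/t^2$, so $\Gamma_\rho\le Cw(T)/\sqrt\rho$. Since also $w_\rho\le w(T)$, the second inequality follows.

Now let $V'$ be a maximal $\kappa\rho$-separated subset of $V_0$. By Sudakov's minoration, each ball of radius $\kappa\rho$ centred in $V'$ contains at most $\exp(Cw_{\kappa\rho}^2/\rho^2)$ points of $V_0$. Thus
$$\log N_\rho\le\log N_{\kappa\rho}+Cw_{\kappa\rho}^2/\rho^2.\tag{4}$$
Linking $V_0$ to $V'$ also gives $\Gamma_\rho\le\Gamma_{\kappa\rho}+\sqrt{2\kappa\rho\log N_\rho}$. Together with $w_\rho\le w_{\kappa\rho}$ and the first inequality, these bounds prove the last two. ∎

## 3. The local estimate and the proof of Theorem 4

As in [OR, DM], we pass to a net and control the sign changes near each net point. The proofs in [DM, DMS] use one margin threshold for all hyperplanes. We instead weight each hyperplane by its own inverse margin, after making that weight independent of the normal.

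**Lemma 6.** *Under the hypotheses of Theorem 4, let*
$$Z=\max_{v\in V}\ \sup_{z\in T(v,r)}m\,d_m(v,v+z).$$
*Then $\mathbb EZ\le60k$ and $\mathbb P(Z>60k)\le e^{-k}$. In (D), the same holds for any shift that is independent of $X$ and has density at most $1/(2\lambda)$.*

*Proof.* Fix $v\in V$. Let $Z_v$ be the inner supremum, $K=T(v,r)$ and $u=\langle X,v\rangle+\tau$.

*Step 1: decoupling.* We construct a vector $Y$ and an independent variable $U$, uniform on $[0,1]$, such that for all $z\in K$,
$$v\text{ and }v+z\text{ are separated}\ \Longrightarrow\ \lambda U\le|\langle Y,z\rangle|.\tag{5}$$
In both models, separation implies $|u|\le|\langle X,z\rangle|$.

In (D), take $Y=X$. The conditional distribution function $F_X$ of $|u|$ given $X$ is continuous and satisfies $F_X(t)\le t/\lambda$. So $U=F_X(|u|)$ is uniform, independent of $X$, and satisfies $\lambda U\le|u|$.

In (S), let $\Pi$ be the projection onto $v^\perp$. Since $|\langle v,z\rangle|=|z|^2/2\le1/2$, separation implies $|u|\le|\langle\Pi X,z\rangle|+|u|/2$. Take $Y=2\Pi X$ and $U=F(|u|)\le|u|$, where $F$ is the distribution function of $|u|$.

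In both cases $\mathbb E|\langle Y,z\rangle|\le2|z|$. Let $(Y_i,U_i)$ be the pair obtained from the $i$-th hyperplane. By Jensen's inequality,
$$\mathcal R_j=\mathbb E\sup_{z\in K}\sum_{i\le j}\varepsilon_i\langle Y_i,z\rangle$$
is nondecreasing in $j$ and at most $2\sqrt jE_j(r)$. Since $\lceil k\rceil\le\min(m,2k)$, we obtain
$$\mathcal R_j\le2W\sqrt{j+2k}\qquad(0\le j\le m).\tag{6}$$

*Step 2: contraction.* Put $\xi_i=1/\max(\rho,\lambda U_i)$ and $\phi(t)=\min\{1,(2|t|-1)_+\}$. By (5),
$$Z_v\le\#\{i:\lambda U_i\le\rho\}+\sup_{z\in K}\sum_i\phi(\xi_i\langle Y_i,z\rangle).$$
The first term has mean $k$. For $z\in K$,
$$\mathbb E\phi(\xi_i\langle Y_i,z\rangle)\le\mathbb P(\lambda U\le2|\langle Y,z\rangle|)\le4\rho/\lambda.$$
Since $\phi$ is 2-Lipschitz, symmetrization and contraction give
$$\mathbb EZ_v\le5k+4\,\mathbb E\sup_{z\in K}\sum_i\varepsilon_i\xi_i\langle Y_i,z\rangle .$$

*Step 3: the multipliers.* As in the classical multiplier inequality [VW, §2.9], decompose the weights into level sets:
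$$\xi_i=\int_\rho^\infty\mathbf 1\{\lambda U_i\le t\}\,t^{-2}\,dt.$$
The set $\{i:\lambda U_i\le t\}$ is independent of $(\varepsilon_i,Y_i)_{i\le m}$, and its expected size is at most $kt/\rho$. By (6) and Jensen's inequality,
$$\mathbb E\sup_{z\in K}\sum_i\varepsilon_i\xi_i\langle Y_i,z\rangle\le\int_\rho^\infty2W\sqrt{3kt/\rho}\ \frac{dt}{t^2}=\frac{4\sqrt{3k}\,W}{\rho}\le7k.$$
Thus $\mathbb EZ_v\le33k$, and (F2) gives $\mathbb Ee^{Z_v}\le e^{57k}$. Summing over $V$ gives $\mathbb Ee^Z\le e^{58k}$. Both claims follow. ∎

**Proof of Theorem 4.** Let $\delta=\rho/\lambda=k/m$. Apply Bernstein's inequality to each of the at most $e^{2k}$ pairs in $V$. With probability at least $1-2e^{-k}$,
$$|d_m(v,v')-p(v,v')|\le\sqrt{6\delta\,p(v,v')}+2\delta\qquad(v,v'\in V).$$
Given $x,y\in T$, choose $v,v'\in V$ within distance $r$ of them. By (1), $|p(x,y)-p(v,v')|\le\delta$. On the event $Z\le60k$, we also have $|d_m(x,y)-d_m(v,v')|\le120\delta$.

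This proves the stated estimate. Its right side is at most $p(x,y)/2$ once $p(x,y)\ge C\delta$. By (1), this holds when $|x-y|\ge4CL\rho$. ∎

## 4. Proofs of Theorems 1, 2(a) and 3(a)

Let $\kappa\ge2$ be a constant depending only on $L$, fixed below. Put $\rho'=\rho/\kappa$ and $k=m\rho'/\lambda$. Then $\rho'\le\lambda$ and $N_{\rho'}\ge2$. Let $V$ be a maximal $\rho'$-separated subset of $T$; it is a $\rho'$-net.

Choose $C_L$ large in terms of $\kappa$ and $L$. By Lemma 5 and (F1), the hypothesis of either Theorem 2(a) or Theorem 3(a) implies (2), with $\rho'$ in place of both $r$ and $\rho$.

**Proof of Theorem 3(a).** Apply Theorem 4, taking $\kappa=CL$. ∎

**Proof of Theorem 2(a).** Here Lemma 5 also gives $k\ge\Gamma_{\rho'}^2/\rho'$. By Lemma 6 and (1),
$$m\,\mathbb E\Delta_m\le121k+m\,\mathbb E\max_{v,v'\in V}|d_m(v,v')-p(v,v')|.$$
Let $a(x,y)=(\mathbf 1\{\sigma_i(x)\ne\sigma_i(y)\})_{i\le m}$, and let $h\in\mathbb R^m$ be an independent standard Gaussian vector. Symmetrize and replace the random signs by Gaussians. Since $a(v,v)=0$, the absolute value can be dropped at the cost of a factor 2. So the last term is at most
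$$C\,\mathbb E\max_{v,v'\in V}\langle h,a(v,v')\rangle.$$

Put $M=\max_{v,y\in V}m\big(d_m(v,y)-2p(v,y)\big)\ge0$. For each pair, $\mathbb E\exp(md_m-2mp)\le1$. Hence $\mathbb EM\le2\log\#V\le2k$.

Let $Q=1+M/k$, so that $\mathbb EQ\le3$. By (1) and the separation of $V$, we have $d_m(v,y)\le Q|v-y|/\lambda$ for all $v,y\in V$. Therefore, for $v,v',y,y'\in V$,
$$|a(v,v')-a(y,y')|^2\le md_m(v,y)+md_m(v',y')\le\frac{Qm}\lambda\big(|v-y|+|v'-y'|\big).$$
Condition on the hyperplanes and compare, by Sudakov–Fernique, with $\sqrt{Qm/\lambda}\,(\mathcal B_v+\mathcal B'_{v'})$, where $\mathcal B'$ is an independent copy of $\mathcal B$. This gives
$$\mathbb E\max_{v,v'\in V}\langle h,a(v,v')\rangle\le2\sqrt{3m/\lambda}\ \Gamma_{\rho'}\le2\sqrt3\,k.$$
Thus $\mathbb E\Delta_m\le C\rho'/\lambda$, and we take $\kappa=4C$. ∎

**Proof of Theorem 1.** By Lemma 5, the hypotheses of Theorems 2(a) and 3(a) hold. The tail bound for $\Delta_m$ follows from the bounded differences inequality, since changing one hyperplane changes $\Delta_m$ by at most $1/m$. ∎

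## 5. Proof of Theorem 2(b)

Put $k=m\rho/\lambda$. In (D), fix any $x_0\in T$. In both models $p(x,x_0)\le1/2$ on $T$, and (1) gives $p(x,y)\ge|x-y|/(6\lambda)$.

We show that $A(\kappa\rho)\le Ck$ for an absolute constant $\kappa$. Lemma 5 then gives $A(\rho)\le Ck$, which is the claim.

### Step 1: from probability to expectation

Let $q=\max_{x\in T}p(x,x_0)\le1/2$ and $\mu=mq$. We may assume $\rho<\operatorname{diam}T/12$, so that $\mu>k$. By hypothesis, a $\operatorname{Bin}(m,q)$ variable lies in $[\mu-k,\mu+k]$ with probability at least $3/4$. This interval does not contain 0.

Each atom of this law at a positive integer has mass at most $1/2$. This follows by induction on $m$: an atom of mass $t\le1/2$ has mass at most $(1-q)t+q(1-t)\le1/2$ after one more trial. So the interval contains at least two integers. Hence $k\ge1/2$, and the interval contains at most $4k$ integers. Every atom also has mass at most $C/\sqrt\mu$, so $\sqrt\mu\le Ck$.

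Let $a(x)=a(x,x_0)\in\{0,1\}^m$ and $Z'=m\sup_{x\in T}|d_m(x,x_0)-p(x,x_0)|$. Since $\mathbb P(Z'\le k)\ge3/4$, Chebyshev's inequality and (F2) give
$$\mathbb EZ'\le k+C\sqrt{\mathbb EZ'+\mu}.$$
It follows that $\mathbb EZ'\le Ck$. By the reverse symmetrization inequality,
$$\mathbb E\sup_{x\in T}\sum_i\varepsilon_ia_i(x)\le2\mathbb EZ'+q\sqrt m\le2\mathbb EZ'+\sqrt\mu\le Ck.\tag{7}$$

### Step 2: the Brownian term

By (7) and Markov's inequality, some realization of the hyperplanes satisfies both $m\Delta_m\le k$ and $b(\{a(x):x\in T\})\le Ck$. Fix it. By (F3) we can write $a(x)=a'(x)+a''(x)$, where
$$\|a'(x)\|_1\le C_1k,\qquad w(\{a''(x):x\in T\})\le C_1k.$$

Set $\kappa=12(1+4C_1)$ and suppose that $|x-y|>\kappa\rho$. The vectors $a(x)$ and $a(y)$ differ in at least $m|x-y|/(6\lambda)-k$ coordinates. At most $4C_1k$ coordinates of $a'(x)-a'(y)$ have absolute value at least $1/2$. Therefore
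$$|a''(x)-a''(y)|^2\ge\frac14\Big(\frac{m|x-y|}{6\lambda}-(1+4C_1)k\Big)\ge\frac{m|x-y|}{48\lambda}.$$
Applying Sudakov–Fernique on each $\kappa\rho$-separated subset of $T$ gives $\sqrt{m/(48\lambda)}\,\Gamma_{\kappa\rho}\le C_1k$. That is,
$$\Gamma_{\kappa\rho}^2\le Ck\rho.\tag{8}$$

### Step 3: the local width

As in [DMS], we use the hyperplanes that pass close to a given point. The argument here needs no convexity.

Put $r=\kappa\rho$, $k'=mr/\lambda=\kappa k\ge1$, $t=512r$ and $\ell=\lceil128k'\rceil$. Taking $c$ small in the assumption $\rho\le c\operatorname{diam}T$ ensures that $t\le\lambda/2$.

Fix $v\in T$ and a unit vector $e$ with $v\in\mathbb Re$. Let $\Pi$ be the projection onto $e^\perp$, and put $K=T(v,r)$ and $w'=w(\Pi K)\ge w(K)-r$. Suppose, for a contradiction, that
$$w'>4(t+r)\sqrt\ell .\tag{9}$$

Let $u_i=\langle X_i,v\rangle+\tau_i$ and
$$I=\{i:|u_i|\le t,\ |\langle X_i,e\rangle|\le1\}.$$
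In both models $\mathbb P(i\in I)\ge t/(2\lambda)$. Indeed, in (D) this probability equals $\mathbb P(|\langle g,e\rangle|\le1)\,t/\lambda$, and in (S) it equals $\mathbb P(|\langle g,e\rangle|\le t)$. So $\mathbb E\#I\ge256k'$, and Chebyshev's inequality gives $\#I\ge\ell$ with probability at least $63/64$.

Condition on $(\langle X_i,e\rangle,\tau_i)_{i\le m}$ in this event, and keep the first $\ell$ indices of $I$. Let $G$ be the matrix with the corresponding rows $-\sigma_i(v)\Pi X_i$. These rows are independent standard Gaussian vectors in $e^\perp$. Define
$$F_1=\max_{z\in K}\ell^{-1/2}\sum_i(Gz)_i,\qquad F_2=\max_{z\in K}|Gz|.$$
Then $\mathbb EF_1=w'$, and Sudakov–Fernique (Chevet's inequality) gives $\mathbb EF_2\le w'+r\sqrt\ell$. Both variables are $r$-Lipschitz in $G$, so their variances are at most $r^2$. By (9), with probability at least $0.99$ we have $F_1\ge w'/2$ and $F_2\le2w'$.

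On that event, let $z$ attain $F_1$, and put $J=\{i:(Gz)_i\ge w'/(4\sqrt\ell)\}$. By Cauchy–Schwarz,
$$\tfrac12\sqrt\ell\,w'\le\sum_i(Gz)_i\le\tfrac14\sqrt\ell\,w'+2w'\sqrt{\#J}.$$
Thus $\#J\ge\ell/64\ge2k'$. For $i\in J$, (9) gives
$$\sigma_i(v)\big(\langle X_i,v+z\rangle+\tau_i\big)\le t+r-(Gz)_i<0.$$
Hence $md_m(v,v+z)\ge2k'$, whereas $mp(v,v+z)\le k'/2$. So $m\Delta_m>k$ with probability greater than $0.9$, a contradiction.

Therefore (9) fails for every $v\in T$, and $w_r^2/r^2\le Ck$. Together with (8), this gives $A(\kappa\rho)\le Ck$. ∎

## 6. Proof of Theorem 3(b)

### 6.1 The entropy term

We place many parallel segments in $T$ and track the logarithm of the number that remain uncut. For a finite set $F$, write $\operatorname{ran}F=\max_{x,y\in F}\langle g,x-y\rangle$.

**Lemma 7.** *If $\zeta\ne0$ and $F$ is a $|\zeta|$-separated set of $M$ points, then*
$$\mathbb P(\operatorname{ran}F\le|\langle g,\zeta\rangle|)\le Ce^{-c\sqrt{\log M}}.$$

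*Proof.* We may assume that $|\zeta|=1$ and $\theta=\sqrt{\log M}\ge1$. Let $c_1$ be a small absolute constant. Since $\mathbb P(|\langle g,\zeta\rangle|>c_1\sqrt\theta)\le2e^{-c_1^2\theta/2}$, it suffices to show that
$$\mathbb P(\operatorname{ran}F\le c_1\sqrt\theta)\le Ce^{-c\theta}.$$

If $\operatorname{diam}F\ge2^\theta$, a diametral pair bounds this probability by $c_1\sqrt\theta\,2^{-\theta}$.

Otherwise, let $F_0=F$, and let $F_{j+1}$ be a maximal $2^{j+1}$-separated subset of $F_j$. Then $F_{\lceil\theta\rceil}$ is a singleton, so some $j$ satisfies
$$\#F_j/\#F_{j+1}\ge e^{\theta^2/\lceil\theta\rceil}\ge e^{\theta/2}.$$
Hence some ball of radius $2^{j+1}$ contains a $2^j$-separated set $F'\subset F$ with at least $e^{\theta/2}$ points. By Sudakov's minoration, $\mathbb E\operatorname{ran}F'\ge2c_12^j\sqrt\theta$ if $c_1$ is small enough. Also, $\operatorname{ran}F'$ is $2^{j+2}$-Lipschitz in $g$. Gaussian concentration bounds the probability by $e^{-c_1^2\theta/32}$. ∎

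**Lemma 8.** *Let $S$ be a finite $|\zeta|$-separated set, with $\zeta\ne0$. Draw one hyperplane $(g,\tau)$ from the Gaussian model (D). Let $S'$ be the set of $x\in S$ for which it does not separate $x$ and $x+\zeta$. Then*
$$\mathbb E\log\frac{1+\#S}{1+\#S'}\le C\frac{|\zeta|}\lambda .$$

*Proof.* We may assume $N=\#S\ge1$. Let $\eta=|\langle g,\zeta\rangle|$, and let $f=1-\#S'/N$ be the fraction of points removed. Then $\mathbb E[f\mid g]\le\eta/(2\lambda)$.

Let $n(g)$ be the minimum, over closed intervals of length $\eta$, of the number of $x\in S$ with $\langle g,x\rangle$ outside the interval. The removed points all project into one such interval, so $\#S'\ge n(g)$. Put $\Lambda=\log\frac{1+N}{1+n(g)}$, which depends only on $g$. Considering the cases $f\le1/2$ and $f>1/2$ gives
$$\log\frac{1+N}{1+\#S'}\le\min\{-\log(1-f),\Lambda\}\le2f(1+\Lambda).$$
By Cauchy–Schwarz, the expectation is at most $(|\zeta|/\lambda)(1+\|\Lambda\|_{L^2})$. It remains to bound $\|\Lambda\|_{L^2}$.

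Fix an integer $M\ge2$. The event $\Lambda\ge\log(8M)$ implies $1+n(g)\le N/(4M)$, so it is empty unless $N\ge4M$. If $N\ge4M$, fix $\lfloor N/M\rfloor\ge N/(2M)$ disjoint subsets of $S$ of size $M$. On the event, at least half of them project entirely into the minimizing interval, and so have range at most $\eta$. Markov's inequality and Lemma 7 give
$$\mathbb P(\Lambda\ge\log(8M))\le Ce^{-c\sqrt{\log M}}.$$
Thus $\mathbb P(\Lambda\ge t)\le Ce^{-c\sqrt t}$ for all $t\ge0$, and $\|\Lambda\|_{L^2}\le C$. ∎

Now assume the hypotheses of Theorem 3(b), and put $k=m\rho/\lambda$ and $r=4\rho$. By convexity there are $x_0,x_1\in T$ at distance $r$. Let $V\subset T$ be $r$-separated with $\#V=N_r$, and put
$$S_0=\tfrac12(V+x_0),\qquad\zeta=\tfrac12(x_1-x_0).$$
Then $|\zeta|=2\rho$, the set $S_0$ is $|\zeta|$-separated, and both $S_0$ and $S_0+\zeta$ lie in $T$.

Let $S_i$ be the set of $x\in S_0$ that none of the first $i$ hyperplanes separates from $x+\zeta$. Applying Lemma 8 conditionally at each step gives
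$$\mathbb E\log\frac{1+N_r}{1+\#S_m}\le Ck.$$
The logarithm is nonnegative, and $S_m$ is empty whenever all cells have diameter at most $\rho$. Hence
$$\log(1+N_r)\le Ck,\qquad\text{and in particular }k\ge c.\tag{10}$$

### 6.2 The width term

Fix $v\in T$ and let $K=T(v,r)$. Since $T$ is convex and $\operatorname{diam}T\ge2r$, there is $z_0\in K$ with $|z_0|=r$. For every $y\in K$, the point
$$x_y=v+(2z_0+y)/3$$
lies in $T$ and satisfies $|x_y-v|\ge r/3>\rho$.

Let $\Pi$ be the projection onto $\{v,z_0\}^\perp$, and let $w'=w(\Pi K)\ge w(K)-\sqrt2r$. Put
$$X_i^0=X_i-\Pi X_i,\qquad u_i=\langle X_i,v\rangle+\tau_i,\qquad b_i=3r|X_i^0|-3|u_i|.$$
Let $G$ have rows $\sigma_i(v)\Pi X_i$, $i\le m$. Conditionally on $(X_i^0,\tau_i)_{i\le m}$, the vector $b$ is fixed and these rows are independent standard Gaussian vectors in the range of $\Pi$. Moreover,
$$\sigma_i(v)\big(\langle X_i,x_y\rangle+\tau_i\big)\ge|u_i|-r|X_i^0|+\tfrac13(Gy)_i=\tfrac13(Gy-b)_i .$$

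Suppose that all cells have diameter at most $\rho$. Then no $x_y$ lies in the cell of $v$, so the convex set $GK-b$ misses the open positive orthant. Let $\Omega$ be the set of unit vectors in $\mathbb R^m$ with nonnegative coordinates. The separation theorem gives
$$\min_{\alpha\in\Omega}\max_{y\in\Pi K}\langle\alpha,Gy-b\rangle\le0.$$
This event therefore has probability at least $3/4$.

Intersect it with the independent event $\gamma\le0$, and apply (F4) conditionally to $\Pi K$. For $\alpha\in\Omega$ and $|y|\le r$ we have $\langle\alpha,|y|h-b\rangle\ge-D$, where
$$D=\Big(\sum_i(r|h_i|+b_i)_+^2\Big)^{1/2}.$$
We conclude that
$$\tfrac38\le\mathbb P\Big(\max_{y\in\Pi K}\langle g,y\rangle\le D\Big).\tag{11}$$

Put $\beta_i=r(|h_i|+3|X_i^0|)$. The $i$-th term of $D^2$ is at most $\beta_i^2\mathbf 1\{|u_i|\le\beta_i\}$, and its expectation over $\tau_i$ is at most $\beta_i^3/\lambda$. Since $X_i^0$ is standard Gaussian in dimension at most two,
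$$\mathbb ED^2\le Cmr^3/\lambda\le Cr^2k.$$

The maximum in (11) has mean $w'$ and variance at most $r^2$. If $w'>0$, the inequalities of Chebyshev and Markov at level $w'/2$ give
$$\tfrac38\le\frac{4r^2+4\mathbb ED^2}{w'^2}.$$
Thus $w'^2\le Cr^2(1+k)$. Since $v$ was arbitrary and $k\ge c$, we get $w_r^2/r^2\le Ck$. With (10), this gives $H(4\rho)\le Ck$, and Lemma 5 gives $H(\rho)\le Ck$. ∎

## 7. One-bit compressed sensing and examples

**Corollary 9.** *Assume the hypotheses of Theorem 4 in model (D). Let $\nu_i$ be i.i.d., independent of the hyperplanes, with $\mathbb E|\nu_i|\le\rho$. Put $\tilde\sigma_i(x)=\operatorname{sign}(\langle X_i,x\rangle+\nu_i+\tau_i)$. With probability at least $1-5e^{-k}$, the following holds for every $x\in T$ and every $q\in\{\pm1\}^m$ that differs from $\tilde\sigma(x)$ in at most $k$ places: any $\hat x\in T$ minimizing the Hamming distance between $\sigma(\hat x)$ and $q$ satisfies $|\hat x-x|\le CL\rho$.*

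*Proof.* Work on the event from the proof of Theorem 4. Lemma 6 also applies to $\tilde\sigma$, since $\tau_i+\nu_i$ has density at most $1/(2\lambda)$.

For $v\in V$ we have $\mathbb P(\tilde\sigma_i(v)\ne\sigma_i(v))\le\rho/(2\lambda)$. By Chernoff's bound, with probability at least $1-e^{-k}$, the vectors $\tilde\sigma(v)$ and $\sigma(v)$ differ in at most $3k$ places for all $v\in V$.

On these events, $q$ and $\sigma(x)$ differ in at most $k+60k+3k+60k=124k$ places. Hence $d_m(x,\hat x)\le248\rho/\lambda$. Now apply Mult($CL\rho$) and (1). ∎

For comparison, [DM, Theorems 1.5 and 1.6] require noise with mean $O(\rho)$ and standard deviation $O(\rho/\sqrt{\log(e\lambda/\rho)})$ and $O(\rho^{3/2}/\sqrt\lambda)$, respectively.

Conversely, a decoder with uniform error $\rho/2$ exists only if all cells have diameter at most $\rho$. So, in the Gaussian model (D), $\frac\lambda\rho H(\rho)$ is the optimal order of the number of measurements for every convex $T$ and every $\rho\le\frac18\operatorname{diam}T$.

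**The Euclidean ball.** For $T=B_2^n$ and $\rho\le1/4$, we have $H(\rho)\asymp n\log(1/\rho)$. Thus order $\lambda n\log(1/\rho)/\rho$ Gaussian hyperplanes are necessary and sufficient for cells of diameter at most $\rho$.

**Approximately sparse vectors.** Let $T=\sqrt sB_1^n\cap B_2^n$ with $1\le s\le n$, and let $\sqrt{s/n}\le\rho\le c$. We use the standard estimate
$$w(\sqrt sB_1^n\cap tB_2^n)^2\asymp s\log(ent^2/s)\qquad(\sqrt{s/n}\le t\le1).$$
It gives the same order for $w_t^2$. Iterating (4) with $\kappa=2$ yields $\log N_t\le Cst^{-2}\log(ent^2/s)$ for $t\ge\rho$. Then (3) gives $\Gamma_\rho^2\le Cs\rho^{-1}\log(en\rho^2/s)$. Hence
$$A(\rho)\asymp H(\rho)\asymp s\rho^{-2}\log(en\rho^2/s).$$

In the Gaussian model (D), the number of hyperplanes necessary and sufficient for each of $\Delta_m\le\rho/\lambda$, Mult($\rho$), and cell diameter at most $\rho$ is therefore
$$m\asymp\frac{\lambda s}{\rho^3}\log\frac{en\rho^2}{s}.$$
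This closes the logarithmic gap in [CMY] for dithered Gaussian measurements. If $n\ge s/\rho^4$, the right side has order $\lambda w(T)^2/\rho^3$, so Theorem 1 cannot be improved. For these sets, the sufficient condition of [DMS] is of order at least $\rho^{-4}$.
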